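\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\def\R{\mathbb R}
\def\HH{\mathbb H^2}
\def\E{\mathbb E^{1,2}}
\def\BTZ{\mathbb E^{1,2}_0}
\def\M{\mathcal M}
\def\D{\mathcal D}
\def\d{\mathrm d}
\def\SO{\mathrm{SO}}
\def\teich{\mathrm{Teich}}
\def\reg{\mathrm{Reg}}
\def\conv{\mathrm{conv}}
\def\Int{\mathrm{Int}}
\def\Ob{\overline\Omega}
\def\Ot{\widetilde\Omega}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theoext}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\title{An elementary classification of Cauchy-compact\\ flat spacetimes with BTZ singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

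\begin{document}
\maketitle

\begin{abstract}
Brunswic showed that Cauchy-maximal Cauchy-compact flat spacetimes with extreme BTZ lines are parametrised by the tangent bundle of the Teichm\"uller space of a punctured surface. He also showed that one point on each line determines a unique convex polyhedral Cauchy-surface. We prove both theorems directly, from the convex geometry of the lightlike planes attached to the cusps. The proof uses neither the classification of Cauchy-complete flat spacetimes nor any theorem on maximal extensions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

The holonomy group of a cusped hyperbolic surface acts on the open future cone of Minkowski space $\E$. Each parabolic subgroup fixes a ray in the boundary of the cone. Once these rays are added, the quotient is a flat spacetime with a compact Cauchy-surface and one lightlike singular line per cusp, called an \emph{extreme BTZ line}. Brunswic \cite{Bru16b} proved that all maximal Cauchy-compact spacetimes with such lines come from affine deformations of this example. This extends the theorem of Mess \cite{Mes07} on closed surfaces. He then carried the convex hull construction of Epstein and Penner \cite{EP88,Pen87} over to these spacetimes.

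We know of two proofs of the classification, the original one and its revision \cite{Bru21}. Both remove the singular lines, show that the remainder is Cauchy-complete and Cauchy-maximal, apply Barbot's classification \cite{Bar05}, and restore the lines with the theory of BTZ-extensions \cite{Bru16a}. A given holonomy is realised in \cite{Bru16b} with the help of absolutely maximal extensions and of modified cosmological times. In \cite{Bru21} it is realised by gluing polyhedra and applying a singular version of the Choquet-Bruhat--Geroch theorem. Two related works concern spacetimes without singular lines: Nie and Seppi \cite{NS20} describe the invariant regular domains, for general quasi-divisible cones, and Fillastre and Prosanov \cite{FP23} study polyhedral Cauchy-surfaces in the closed case.

Here the polyhedral surface comes first and the classification is deduced from it. Each cusp $c$ has a canonical affine function $r_c$ on $\E$, the radial coordinate of its BTZ line, and the spacetime is built from the convex set where all the $r_c$ are non-negative. Three observations replace the general theory.
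\begin{itemize}
\item Near its own line, $r_c$ is the smallest of these functions. This gives explicit singular charts and the Hausdorff property (Proposition \ref{prop:structure}).
\item One inequality, read on an arbitrary ideal triangulation, covers the region below the convex hull by finitely many orbits of compact sets (Lemma \ref{lem:caps}). It shows that the boundary of the hull is polyhedral, compact modulo the group, and Cauchy.
\item Any spacetime with the same holonomy develops into the same convex set, and a covering argument turns this into a Cauchy-embedding (Proposition \ref{prop:embedding}). Maximality and uniqueness follow together.
\end{itemize}

Several ingredients are borrowed. Intersections of futures of lightlike planes, and the projection of a developed Cauchy-surface to a plane, are used by Mess. The augmented domain and the convex hull of a decoration are those of \cite{Bru16b}. The auxiliary map in Lemma \ref{lem:nonempty} also appears there, in a construction credited to Barbot and Meusburger. The idea of bending a Cauchy-surface to infinity along a BTZ line comes from \cite{Bru16a,Bru21}. The discreteness criterion in Proposition \ref{prop:admissible} goes back to Nielsen and Siegel.

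\subsection{Terminology and dependencies}

Minkowski space carries the quadratic form $q=-t^2+x^2+y^2$, with polar form $\langle\,\cdot\,|\,\cdot\,\rangle$. We write
$$w\cdot w':=-\langle w|w'\rangle,\qquad e:=(1,0,0),$$
and $C$ for the closed future cone of the origin. The product $w\cdot w'$ is non-negative on $C\times C$. Isometries preserve the time orientation unless otherwise stated. An \emph{entire acausal graph} is the graph of a function on the whole plane $\{t=0\}$ whose points are pairwise spacelike separated.

We take for granted developing maps, invariance of domain, basic convexity, and the basic geometry of hyperbolic surfaces of finite area. The only other external results are two classical ones, stated in Section \ref{sec:teich}: the description of the tangent space to Teichm\"uller space, and Nielsen's theorem on maps of surfaces. No result of \cite{Bru16a,Bru16b,Bru21,Bar05,Mes07} is assumed.

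\subsection{Results}

Let $\Sigma$ be a closed oriented surface of genus $g$ and let $S\subset\Sigma$ have $s$ elements. As in the definition of the moduli spaces in \cite{Bru16b}, we assume $s>0$ and $2g-2+s>0$. Put $\Sigma^*=\Sigma\setminus S$ and $\Gamma=\pi_1(\Sigma^*)$.

\begin{theo}\label{theo:main}
Holonomy identifies the moduli space $\M_{g,s}(\BTZ)$ of marked Cauchy-maximal Cauchy-compact globally hyperbolic flat spacetimes with $s$ BTZ lines with $T\teich_{g,s}$.
\end{theo}

\begin{theo}\label{theo:penner}
Let $M$ be a Cauchy-maximal Cauchy-compact globally hyperbolic $\BTZ$-manifold with at least one BTZ line, and choose a point on each line. Then $M$ has exactly one convex polyhedral Cauchy-surface with these points as vertices.
\end{theo}

These are the two main results of \cite{Bru16b}, Theorems 2 and 4 there. The long form of the first one also involves the moduli space $\M_{g,s}(\E)$ of regular spacetimes. Our proof does not pass through that space, and we recover the statement at the end.

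\begin{theo}\label{theo:regular}
Taking the regular part is a bijection $\M_{g,s}(\BTZ)\to\M_{g,s}(\E)$, whose inverse is the maximal BTZ-extension. In both spaces, the spacetimes with linear holonomy correspond to $\teich_{g,s}$ by suspension.
\end{theo}

\section{Flat spacetimes with BTZ lines and Moduli spaces}

\subsection{The model space}

Let $\gamma$ be an isometry of $\E$ with parabolic linear part and with a fixed point $a$. Its fixed points form a lightlike line $\ell=a+\R u$, with $u\in C$. Choose a lightlike $n_0$ with $u\cdot n_0=1$ and a unit vector $b$ orthogonal to both, and put $n(\theta)=n_0+\theta b+\frac12\theta^2u\in\partial C$. The formula
$$y=a+vu+r\,n(\theta),\qquad\text{in which } r=u\cdot(y-a),$$
defines coordinates $(v,r,\theta)$ on the half-space $\{r>0\}$, and $\gamma$ acts by a translation of $\theta$. Replacing $(u,n_0)$ by $(ku,n_0/k)$ replaces the coordinates by $(v/k,kr,\theta/k)$. So there is exactly one $u$ for which the translation is $\pm2\pi$, and we always take this one. The group $\langle\gamma\rangle$ then determines $u$ and the affine function $r$. It determines $v$ up to a constant, and $\theta$ up to sign and a constant.

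For two points $y,y'$ of the half-space, a direct computation gives
\begin{align}
q(y-y')&=-2(v-v')(r-r')+rr'(\theta-\theta')^2,\label{eq:q}\\
y\in a+v_0u+C&\iff v\geq v_0,\label{eq:cone}
\end{align}
with $y$ interior to this cone when $v>v_0$. In particular $r$ and $v$ are non-decreasing along future causal curves.

\begin{defi}[BTZ model space]
The space $\BTZ$ is $\R^3$, with cylindrical coordinates $(v,r,\theta)$, $\theta\in\R/2\pi\mathbb Z$, and with the metric $-2\,\d v\,\d r+r^2\d\theta^2$ off the \emph{BTZ line} $\{r=0\}$. A future causal curve consists of a piece of this line with $v$ increasing, followed by a future causal curve of $\{r>0\}$. Either part may be empty.
\end{defi}

The coordinate $\tau$ of \cite{Bru16a} is $v+r/2$. An \emph{$\BTZ$-manifold} is a connected orientable $3$-manifold $M$ with charts in $\BTZ$, whose transition maps preserve the BTZ line and are isometric elsewhere. Its regular part is written $\reg(M)$. The developing map and holonomy of $M$ are those of $\reg(M)$. Near a singular point a transition map preserves meridians, so by the discussion above it has the form $(v+v_0,r,\pm\theta+\theta_0)$. Thus $M$ is a smooth manifold. A \emph{box} is a chart of the form $\{v_1<v<v_2,\ r<r_1\}$.

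\begin{lem}\label{lem:endpoint}
A past directed causal curve in the half-space $\{r>0\}$ converges to $a+v_0u$ if and only if $r\to0$ and $v\to v_0$ along it.
\end{lem}
\begin{proof}
If it converges to $a+v_0u$, then $r\to 0$, and the curve lies in $a+v_1u+C$ exactly when $v_1\leq v_0$. By \eqref{eq:cone}, $v$ decreases to $v_0$. Conversely, if $r\to0$ and $v\to v_0$, the curve stays in $a+v_0u+C$. It therefore converges to a point of this cone where $r=0$. That point is on $\ell$, and the first part identifies it.
\end{proof}

\subsection{Globally hyperbolic spacetimes}

A causal curve is \emph{inextendible} if it has no endpoint. A \emph{Cauchy-surface} is a topological surface that every inextendible causal curve meets exactly once. A spacetime is \emph{globally hyperbolic} if it has one, and \emph{Cauchy-compact} if it has a compact one. A \emph{Cauchy-embedding} is an isometric embedding sending a Cauchy-surface onto a Cauchy-surface. A spacetime is \emph{Cauchy-maximal} if all its Cauchy-embeddings are onto.

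A \emph{time field} is a smooth nowhere vanishing future causal vector field tangent to the BTZ lines. We get one by patching the fields $\partial_v$ of an atlas, and we may rescale it to be complete. The next lemma is the usual splitting argument, as in \cite[Chapter 14]{ON83}.

\begin{lem}\label{lem:product}
Let $Z$ be a Cauchy-surface of $M$. The flow of a complete time field is a homeomorphism $Z\times\R\to M$, and the BTZ lines are flow lines. A future causal curve lies in $Z\times\R_{<0}$ before it meets $Z$, and in $Z\times\R_{>0}$ afterwards.
\end{lem}
\begin{proof}
Flow lines are inextendible causal curves. So the map is a continuous bijection, hence a homeomorphism by invariance of domain. If the last claim failed, adding pieces of flow lines to the curve would give an inextendible causal curve meeting $Z$ twice.
\end{proof}

\subsection{Teichm\"uller space}\label{sec:teich}

Let $\gamma_1,\dots,\gamma_s\in\Gamma$ be loops around the punctures. A \emph{cusp} is an element $c$ of $\bigsqcup_j\Gamma/\langle\gamma_j\rangle$, and $\Gamma_c$ is its stabiliser. Let $\rho:\Gamma\to\SO_0(1,2)\ltimes\R^3$ be a representation with linear part $\rho_L$. Suppose that each $\rho(\gamma_j)$ has parabolic linear part and a fixed point. Each group $\rho(\Gamma_c)$ then determines a line $\ell_c$, a vector $u_c$ and an affine function $r_c$ as above. By uniqueness,
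$$u_{\gamma c}=\rho_L(\gamma)u_c,\qquad r_{\gamma c}\circ\rho(\gamma)=r_c .$$

\begin{defi}[Admissible representation]
The representation $\rho$ is \emph{admissible} if $\rho_L$ is the holonomy of a complete hyperbolic metric of finite area on $\Sigma^*$, and each $\rho(\gamma_j)$ has a fixed point.
\end{defi}

\begin{theoext}[\cite{Wei64,Gol84}]
The tangent space to $\teich_{g,s}$ at $\rho_L$ is the space of classes in $H^1(\Gamma,\mathfrak{so}(1,2)_{\mathrm{Ad}\rho_L})$ that vanish on each $\langle\gamma_j\rangle$.
\end{theoext}

The $\SO_0(1,2)$-modules $\mathfrak{so}(1,2)$ and $\E$ are isomorphic. The translation part of $\rho$ is a cocycle, which is a coboundary on $\langle\gamma_j\rangle$ exactly when $\rho(\gamma_j)$ has a fixed point. Hence $T\teich_{g,s}$ is the set of admissible representations up to conjugation by isometries. In each class, the cocycle is read on a representative whose linear part induces the orientation of $\Sigma$.

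\begin{theoext}[Nielsen, see {\cite[Theorem 13.1]{Hem76}}]\label{theo:nielsen}
Let $F$ be a connected orientable surface without boundary. An isomorphism $\Gamma\to\pi_1(F)$ that sends each $\gamma_j$ to a loop freely homotopic into an end of $F$ is induced by a homeomorphism $\Sigma^*\to F$.
\end{theoext}

\subsection{Flat Lorentzian Moduli spaces}

\begin{defi}[Marked $\BTZ$-Moduli space]
A \emph{marking} of an $\BTZ$-manifold $M$ is a homeomorphism $\Sigma\times\R\to M$ sending $S\times\R$ onto the singular locus. Two marked manifolds are \emph{equivalent} if some isomorphism respects the markings of the regular parts up to homotopy. We write $\M_{g,s}(\BTZ)$ for the set of classes of marked globally hyperbolic Cauchy-maximal $\BTZ$-manifolds.
\end{defi}

As $\Sigma^*$ is aspherical, the homotopy condition says that the induced automorphism of $\Gamma$ is inner. The orientation of $M$ is not part of the data, since $\Sigma$ and the time orientation provide one. A Cauchy-surface of a marked spacetime is homotopy equivalent to $\Sigma$ by Lemma \ref{lem:product}, hence compact.

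\begin{defi}[Marked $\E$-Moduli space]
A flat spacetime without singularities is \emph{Cauchy-complete} if it has a complete piecewise smooth spacelike Cauchy-surface. It is then \emph{absolutely maximal} if all its embeddings into connected Cauchy-complete flat spacetimes are onto. We write $\M_{g,s}(\E)$ for the set of absolutely maximal spacetimes marked by $\Sigma^*\times\R$ with admissible holonomy, up to equivalence and time reversal.
\end{defi}

\begin{rem}
Absolute maximality has to be required for linear holonomy as well, because a cusped lattice preserves regular domains smaller than the cone \cite[Theorem A]{NS20}.
\end{rem}

\section{Construction of the spacetime of an admissible holonomy}\label{sec:construction}

In this section $\rho$ is admissible and $\Gamma$ acts on $\E$ through $\rho$. We view $\HH$ as $\{x\in C: x\cdot x=1\}$. The directions of the $u_c$ are the parabolic fixed points of $\rho_L(\Gamma)$. They are pairwise distinct, and each of their orbits is dense in $\partial\HH$.

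\subsection{The augmented domain}

Choose $\eta>0$ such that the horoballs $H_c=\{x\in\HH: x\cdot u_c\leq\eta\}$ are pairwise disjoint. Let $c\neq c'$. The geodesic from $c$ to $c'$ consists of positive combinations $x$ of $u_c$ and $u_{c'}$, and these satisfy $2(x\cdot u_c)(x\cdot u_{c'})=u_c\cdot u_{c'}$. Its point on $\partial H_{c'}$ thus has
\begin{equation}\label{eq:foot}
x\cdot u_c=\frac{u_c\cdot u_{c'}}{2\eta}.
\end{equation}
This point is not in $H_c$, so
\begin{equation}\label{eq:kappa}
u_c\cdot u_{c'}\geq\kappa:=2\eta^2\qquad(c\neq c').
\end{equation}
It follows that a bounded set contains only finitely many $u_c$. Indeed, the products of the terms of a convergent sequence of lightlike vectors tend to $0$.

\begin{defi}[Domain of $\rho$]
Put $\Ob=\{y\in\E: r_c(y)\geq0\text{ for all }c\}$, and let $\Omega$ be its interior.
\end{defi}

The set $\Ob$ is closed, convex and invariant, and $\Ob+C=\Ob$. Hence $\Ob+\Int(C)\subset\Omega$.

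\begin{lem}\label{lem:nonempty}
Every line $\ell_c$ meets $\Ob$.
\end{lem}
\begin{proof}
Choose points $a_c\in\ell_c$ equivariantly. A partition of unity on $\HH/\Gamma$ gives a smooth equivariant map $f:\HH\to\E$ equal to $a_c$ on each $H_c$. Its differential has compact support modulo $\Gamma$. So there is $A>0$ such that
$$|\d f_x(\xi)\cdot w|\leq A\;x\cdot w\qquad\text{for all unit }\xi\in T_x\HH\text{ and all }w\in C.$$
Follow the geodesic ray from $x$ to $c$ at unit speed. The product with $u_c$ decays like $\exp(-t)$, and $r_c\circ f$ is eventually zero. Integration gives $|r_c(f(x))|\leq A\,x\cdot u_c$. At the point of \eqref{eq:foot}, this reads $|r_c(a_{c'})|\leq\frac{A}{2\eta}\,u_c\cdot u_{c'}$. Hence every $r_c$ is non-negative at $a_{c'}+\frac A{2\eta}u_{c'}$.
\end{proof}

By \eqref{eq:kappa}, $\ell_c\cap\Ob$ is a future half-line. From now on $a_c$ denotes its origin, and the coordinates $(v,r,\theta)$ of $c$ are based at $a_c$.

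\begin{defi}[Augmented domain]
Put $\Delta_c=a_c+\R_{>0}u_c$ and $\Ot=\Omega\cup\bigcup_c\Delta_c$, and let $M(\rho)$ be the set $\Ot/\Gamma$.
\end{defi}

Note that $\Ot+C=\Ot$, and that $r_c$ vanishes in $\Ot$ exactly on $\Delta_c$.

\begin{lem}\label{lem:proper}\
\begin{enumerate}[(i)]
\item For $x\in\Int(C)$, the function $y\mapsto x\cdot y$ has compact sublevel sets in $\Ob$.
\item Given a compact $Q\subset\Omega$ and $R>0$, all but finitely many $r_c$ exceed $R$ on $Q$.
\item Given a compact $Q\subset\Omega$ and a bounded $B\subset\E$, only finitely many $\gamma\in\Gamma$ satisfy $\gamma Q\cap B\neq\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The directions of the $u_c$ are dense, so the recession cone of $\Ob$ is $C$. The function is positive on $C\setminus\{0\}$.

(ii) For small $\varepsilon>0$ we have $Q-\varepsilon e\subset\Omega$. So $r_c\geq\varepsilon\,e\cdot u_c$ on $Q$, and $e\cdot u_c\to\infty$.

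(iii) Fix two cusps $c_1\neq c_2$. If $y\in Q$ and $\gamma y\in B$, then $r_{\gamma^{-1}c_i}(y)=r_{c_i}(\gamma y)$ is bounded. By (ii), the pair $(\gamma^{-1}c_1,\gamma^{-1}c_2)$ takes finitely many values, and this pair determines $\gamma$.
\end{proof}

\begin{prop}\label{prop:structure}
The set $M(\rho)$ is an $\BTZ$-manifold with regular part $\Omega/\Gamma$. An inextendible causal curve of $M(\rho)$ lifts to a causal curve of $\E$ contained in $\Ot$. This lift is unbounded in the future and has a past endpoint outside $\Ot$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:proper}, the torsionfree group $\Gamma$ acts freely and properly on $\Omega$, and $m=\min_cr_c$ is a positive continuous invariant function on $\Omega$.

In the coordinates of $c$, let $W_c=\{0<r<\kappa v\}$. It lies in $a_c+\Int(C)\subset\Omega$. For $y\in W_c$ and $c'\neq c$,
$$r_{c'}(y)=r_{c'}(a_c)+v\,u_{c'}\cdot u_c+r\,u_{c'}\cdot n(\theta)\geq\kappa v>r_c(y).$$
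So the sets $W_c$ are pairwise disjoint, and $W_c/\Gamma_c$ embeds in $\Omega/\Gamma$. For each orbit of cusps, glue the open set $\{0\leq r<\kappa v\}\subset\BTZ$ along $W_c/\Gamma_c$. This adds exactly the points of $\Delta_c$. The new charts are pairwise disjoint, and $m$ extends to each of them as the coordinate $r$. Thus $m$ separates singular points from regular points, and $M(\rho)$ is Hausdorff.

By Lemma \ref{lem:endpoint}, causal curves of $M(\rho)$ are the projections of causal curves of $\E$ contained in $\Ot$, and their endpoints correspond to endpoints in $\Ot$. A future causal curve of $\Ot$ that is bounded in the future has its future endpoint in $\Ot+C=\Ot$. In the past it always has an endpoint in $\Ob$, by Lemma \ref{lem:proper}(i). The last claim follows.
\end{proof}

\subsection{The convex hull of a decoration}

Let $V\subset\Ot$ be a finite union of orbits containing exactly one point $p_c=a_c+v_cu_c$ of each $\Delta_c$. We allow $V$ to contain regular points, which will be useful in Corollary \ref{cor:sandwich}. Put
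$$K=\conv(V)+C .$$
Bounded subsets of $V$ are finite. For regular points this is Lemma \ref{lem:proper}(iii). For the $p_c$ it holds because $e\cdot a_c$ is bounded below, the numbers $v_c>0$ take finitely many values, and $e\cdot u_c\to\infty$.

\begin{lem}\label{lem:closed}
The set $K$ is closed and contained in $\Ot$, and $K\cap\Delta_c=p_c+\R_{\geq0}u_c$.
\end{lem}
\begin{proof}
Place the origin in $\Ob$. By Carath\'eodory's theorem, a convergent sequence of $K$ can be written $\sum_{i=1}^4\lambda_{i,k}y_{i,k}+w_k$, with $y_{i,k}\in V$, convex coefficients $\lambda_{i,k}$ and $w_k\in C$. The five terms lie in $\Ob$ and their sum is bounded, so each is bounded by Lemma \ref{lem:proper}(i). After extraction, all terms and coefficients converge, and each sequence $(y_{i,k})_k$ is constant or tends to infinity. In the latter case $\lambda_{i,k}\to0$, so the limit of $\lambda_{i,k}y_{i,k}$ lies in the recession cone $C$. The limit of the sum is therefore in $K$.

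Now let $y=\sum\lambda_iy_i+w\in K$, with all $\lambda_i>0$. If some $y_i$ is in $\Omega$, so is $y$. Otherwise $y_i=p_{c_i}$ and
$$y=\sum\lambda_ia_{c_i}+\Big(\sum\lambda_iv_{c_i}u_{c_i}+w\Big).$$
The bracket is timelike, and so $y\in\Omega$, unless all the $c_i$ equal one cusp $c$ and $w\in\R_{\geq0}u_c$.
\end{proof}

Fix any ideal geodesic triangulation of $\HH/\Gamma$ and lift it to $\HH$. There are finitely many orbits of oriented edges $cc'$, so the numbers $r_c(p_{c'})$ attached to them have a maximum $R$.

\begin{defi}[Cap]
The \emph{cap} of an edge $cc'$ is the set $\{y\in\Ob: r_c(y)+r_{c'}(y)\leq2R\}$.
\end{defi}

There are finitely many orbits of caps. Each cap is compact, because $u_c+u_{c'}$ is timelike. A point of $\Omega$ lies in finitely many caps, by Lemma \ref{lem:proper}(ii).

\begin{lem}\label{lem:caps}
For every $x\in\Int(C)$, the set $\{y\in\Ob: x\cdot y\leq\inf_{z\in K}x\cdot z\}$ is contained in a cap. Consequently the caps cover $\Ob\setminus K$.
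\end{lem}
\begin{proof}
The direction of $x$ lies in a triangle $c_1c_2c_3$. Write $x=\sum\alpha_iu_{c_i}$ with $\alpha_1\geq\alpha_2\geq\alpha_3\geq0$. As $x$ is timelike, $\alpha_2>0$. The function $\sum\alpha_ir_{c_i}$ differs from $y\mapsto x\cdot y$ by a constant, and $r_{c_1}(p_{c_1})=0$. So for $y$ in the set considered,
$$\alpha_2\big(r_{c_1}(y)+r_{c_2}(y)\big)\leq\sum\alpha_ir_{c_i}(y)\leq\sum\alpha_ir_{c_i}(p_{c_1})\leq2\alpha_2R .$$
This proves the first claim. If $y\notin K$, some $x$ satisfies $x\cdot y<\inf_{z\in K}x\cdot z$, and $x\in C$ because $K+C=K$. Since $e\cdot z$ is bounded below on $K$, the inequality persists for the timelike vector $x+\varepsilon e$ when $\varepsilon>0$ is small.
\end{proof}

\begin{cor}\label{cor:enter}\
\begin{enumerate}[(i)]
\item A causal curve of $\Omega$ that is unbounded in the future meets $K$.
\item Every support plane of $K$ at a point of $\Omega$ is spacelike.
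\item If $y\in K\cap\Omega$ and $w\in C\setminus\{0\}$, then $y+w\in\Int(K)$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Let the curve start at $y$ and avoid $K$. Each of its points lies in a cap. That cap also contains $y$, since the $r_c$ do not decrease along the curve. So the curve lies in finitely many caps, and is bounded.

(ii) A support plane at $y$ has a normal $x\in C$. If $x$ were lightlike, the ray $y-\varepsilon e+\R_{\geq0}x$ would avoid $K$. For small $\varepsilon$ it lies in $\Omega$, against (i).

(iii) Otherwise $K$ has a support plane at $y+w\in\Omega$. It is spacelike by (ii), so $y$ lies strictly in its past, which is absurd.
\end{proof}

\subsection{The Penner surface}

\begin{defi}[Convex polyhedral Cauchy-surface]
A Cauchy-surface of $M(\rho)$ is \emph{polyhedral} if it has a finite cellulation whose cells lift to points, spacelike segments and spacelike planar polygons of $\Ot$. It is \emph{convex} if the preimage of its causal future in $\Ot$ is convex.
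\end{defi}

Let $\widetilde P=(\partial K\cap\Omega)\cup\{p_c\}_c$ and $P=\widetilde P/\Gamma$.

\begin{prop}\label{prop:penner}
The set $P$ is a compact Cauchy-surface of $M(\rho)$, with causal future $K/\Gamma$. It is convex and polyhedral. Its vertices lie in $V/\Gamma$ and include the images of all the $p_c$.
\end{prop}
\begin{proof}
\emph{Causal curves.} Lift an inextendible causal curve as in Proposition \ref{prop:structure}. Its past endpoint is outside the closed set $K$. The curve meets $K$: either it is some $\Delta_c$, or Corollary \ref{cor:enter}(i) applies. Let $y$ be its first point in $K$. If $y\in\Delta_c$, the earlier points are also on $\Delta_c$, so $y=p_c$. Otherwise $y\in\partial K\cap\Omega$. In both cases $y\in\widetilde P$, and the later points lie in $K$. Those on $\Delta_c$ are above $p_c$. Those in $\Omega$ are preceded by other points of $K\cap\Omega$, so they are interior to $K$ by Corollary \ref{cor:enter}(iii). The curve thus meets $\widetilde P$ exactly once.

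\emph{Facets.} Call \emph{facet} the intersection of $K$ with a spacelike support plane. A facet is the convex hull of the points of $V$ that it contains, and it lies in $\widetilde P$. By Lemma \ref{lem:caps} it is contained in a cap. Each cap contains finitely many points of $V$. So the facets are compact polygons, segments or points, and they form finitely many orbits.

The facets cover $\partial K\cap\Omega$ by Corollary \ref{cor:enter}(ii). Each $\{p_c\}$ is also a facet. Indeed, $r_c(p_{c'})\geq\kappa v_{c'}$ for $c'\neq c$, and $r_c\geq m$ on $\Omega$, so $r_c$ has a positive lower bound on $V\setminus\{p_c\}$. Hence, for a fixed $c'\neq c$ and small $\varepsilon>0$, the function $r_c+\varepsilon r_{c'}$ attains its minimum on $K$ only at $p_c$.

\emph{Topology.} At regular points $P$ is locally the boundary of a convex body, hence a surface. Near $p_c$, use the coordinates of $c$ and the timelike normal $x$ of a support plane at $p_c$. Points of $K$ with $r>0$ satisfy $(v-v_c)\,x\cdot u_c+r\,x\cdot n(\theta)\geq0$. Since $K$ is $\Gamma_c$-invariant, we may take $\theta\in[0,2\pi]$ here. Together with \eqref{eq:cone}, this gives a constant $A$ such that, within $\{r>0\}$,
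$$\{v\geq v_c\}\subset K\subset\{v\geq v_c-Ar\}.$$
So $v\to v_c$ as $r\to0$ on $\widetilde P$, and the projection $\widetilde P\to M(\rho)$ is continuous at $p_c$. Therefore $P$ is compact, being the image of finitely many facets. For small $r>0$, each line with $(r,\theta)$ fixed enters $K$ inside $W_c$, and meets $\widetilde P$ only there. Near its singular point, $P$ is thus a compact graph over a disc, hence the graph of a continuous function.

So $P$ is a Cauchy-surface. The stabiliser of a facet of positive dimension fixes its barycentre, which is in $\Omega$, and is therefore trivial. The facets thus induce a finite cellulation of $P$.
\end{proof}

\begin{cor}\label{cor:marking}
The spacetime $M(\rho)$ is globally hyperbolic and Cauchy-compact, and it has a marking for which its holonomy is $\rho$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:product}, $M(\rho)\simeq P\times\R$ and $\Omega/\Gamma\simeq P^*\times\R$, where $P^*$ is the regular part of $P$. Since $\Omega$ is convex, $\pi_1(P^*)=\Gamma$, and the $\gamma_j$ are loops around the punctures. Theorem \ref{theo:nielsen} gives a homeomorphism $\Sigma^*\to P^*$ inducing this identification, and it extends over the punctures.
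\end{proof}

\begin{cor}\label{cor:sandwich}
Every compact $Q\subset M(\rho)$ lies strictly in the future of a Cauchy-surface, and strictly in the past of another one.
\end{cor}
\begin{proof}
The interiors in $M(\rho)$ of the projections of the cones $y+C$, $y\in\Ot$, cover $M(\rho)$. At singular points this follows from \eqref{eq:cone}. Choose finitely many that cover $Q$. Adding or lowering apexes, we may assume that exactly one apex projects to each BTZ line. Their orbits form a set $V$ with $Q\subset\Int(K/\Gamma)$, which gives the first surface.

For the second, let $K_T$ be the hull of $V=\{a_c+Tu_c\}_c$. The minimum of $e\cdot y$ on $K_T$ tends to infinity with $T$. So the closed sets $K_T/\Gamma$ decrease to the empty set, and one of them misses $Q$.
\end{proof}

\section{Moduli correspondences}

In Sections \ref{sec:dev} and \ref{sec:emb}, $M$ is any marked globally hyperbolic $\BTZ$-manifold, not necessarily maximal. Let $\D$ be its developing map, $\rho$ its holonomy and $Z$ a Cauchy-surface. The $\gamma_j$ are meridians of BTZ lines, so $\ell_c$, $u_c$ and $r_c$ are defined, although $\rho$ is not yet known to be admissible.

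\subsection{Development of a Cauchy-surface}\label{sec:dev}

Let $Z^*=Z\cap\reg(M)$. By Lemma \ref{lem:product}, its preimage $\widetilde Z$ in the universal cover of $\reg(M)$ is its universal cover. Nearby distinct points of $\widetilde Z$ have spacelike separated images under $\D$, since $Z$ is acausal.

In a box around a singular point of $Z$, the projection along $\partial_v$ is injective on $Z$, hence open. So $Z$ contains the graph $v=f(r,\theta)$ of a continuous function on a disc $\{r\leq\varepsilon_0\}$. We take these $s$ discs disjoint. The punctured discs lift to disjoint sets $U_c\subset\widetilde Z$, one for each cusp, and $\D$ maps $U_c$ onto the graph $\{v=f(r,\theta),\ 0<r\leq\varepsilon_0\}$ in coordinates of $c$. Distinct points of this graph are spacelike separated. Indeed, a causal segment between them would stay in the developed box, because $v$ and $r$ are monotonic on it.

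For $0<\varepsilon<\varepsilon_0$, put $\psi(r)=\max(1/r-1/\varepsilon,0)$ and define an equivariant continuous map $\iota_\varepsilon:\widetilde Z\to\E$ by
$$\iota_\varepsilon=\D+\psi(r)\,u_c\ \text{ on each }U_c,\qquad\iota_\varepsilon=\D\ \text{ elsewhere}.$$

\begin{lem}\label{lem:graph}
The map $\iota_\varepsilon$ is a homeomorphism onto an entire acausal graph.
\end{lem}
\begin{proof}
Write $\sigma(z,z')=q(\iota_\varepsilon(z)-\iota_\varepsilon(z'))$. For distinct $z,z'\in U_c$, formula \eqref{eq:q} gives
\begin{equation}\label{eq:push}
\sigma(z,z')=q(\D z-\D z')-2\big(\psi(r)-\psi(r')\big)(r-r')>0 .
\end{equation}
We claim that there is $\delta>0$ with the following property. Every $z\in\widetilde Z$ has a compact neighbourhood $B$ such that $\sigma>0$ on pairs of distinct points of $B$, and $\sigma(z,\cdot)\geq\delta^2$ on $\partial B$.

If $z\in U_c$ and $r\leq\varepsilon/2$, take $B=\{r/2\leq r'\leq2r,\ |\theta'-\theta|\leq L\}$. On the sides $r'=r/2$ and $r'=2r$, the term added in \eqref{eq:push} is $2(r-r')^2/(rr')=1$. On the two other sides $\sigma\geq1$ for large $L$, by \eqref{eq:q}. The remaining points $z$ form a set that is compact modulo $\Gamma$. For each of them, a small $B$ works with some $\delta$, and it still works with $\delta/2$ for nearby points. This proves the claim.

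Let $h:\widetilde Z\to\R^2$ be $\iota_\varepsilon$ followed by the vertical projection. Then $|h(z)-h(z')|^2\geq\sigma(z,z')$. So $h$ is injective on $B$, it is open, and $h(\partial B)$ avoids the open disc of radius $\delta$ about $h(z)$. Thus $h$ has a section through $z$ over this whole disc. It follows that $h$ lifts paths, so it is a covering of $\R^2$, hence a homeomorphism. The image of $\iota_\varepsilon$ is the graph of a function that strictly decreases distances locally, and therefore globally.
\end{proof}

Any two points of $\widetilde Z$ are left in place by the modification when $\varepsilon$ is small. So \emph{any two distinct points of $\widetilde Z$ have spacelike separated images under $\D$}.

\begin{lem}\label{lem:halfspace}
Every $r_c$ is non-negative on the image of $\D$. The directions of the $u_c$ are pairwise distinct.
\end{lem}
\begin{proof}
Let $z\in\widetilde Z$ and choose $\varepsilon$ with $\iota_\varepsilon(z)=\D z$. Let $z'\in U_c$ have $\theta'=0$ and $r'\to0$. The coordinate $v'$ of $\iota_\varepsilon(z')$ tends to $+\infty$, and
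$$0<q(\D z-\iota_\varepsilon(z'))=2v'\big(r_c(\D z)-r'\big)+O(1).$$
Hence $r_c\circ\D\geq0$ on $\widetilde Z$. Following flow lines, the same holds in the future of $\widetilde Z$. From a point in the past of $\widetilde Z$, follow the maximal future geodesic with developed direction $u_c$. Its projection has no future endpoint in $M$, since $r$ cannot decrease to $0$ in a box. So it meets $\widetilde Z$. As $r_c\circ\D$ is constant along it, the first claim follows.

Suppose that $u_{c'}=ku_c$. Then $r_{c'}-kr_c$ is constant. The constant is zero, because both functions have infimum $0$ on $\D(\widetilde Z)$. A line of direction $u_c$ on which $r_c$ is small and positive then meets both $\D(U_c)$ and $\D(U_{c'})$. The corresponding points of $\widetilde Z$ must coincide, so $c=c'$.
\end{proof}

\begin{prop}\label{prop:admissible}
The holonomy $\rho$ is admissible.
\end{prop}
\begin{proof}
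If $\rho_L(\gamma)=1$, then $\gamma$ fixes every cusp by Lemma \ref{lem:halfspace}. Since $\rho_L$ is injective on $\Gamma_c$, we get $\gamma=1$. So $\rho_L$ is faithful.

If $\rho_L(\gamma)$ were elliptic, $\rho(\gamma)$ would preserve a timelike line. It would fix the unique point where this line meets the invariant graph of Lemma \ref{lem:graph}. This is impossible, as $\Gamma$ acts freely on $\widetilde Z$.

Two parabolic elements with distinct fixed directions have no common invariant line or plane in $\E\simeq\mathfrak{so}(1,2)$. So the Lie algebra of the closure of $\rho_L(\Gamma)$ is $0$ or $\mathfrak{so}(1,2)$, and the group is discrete or dense. It misses the open set of elliptic elements, hence it is discrete.

The parabolic elements $\rho_L(\gamma_j)$ are homotopic into cusps of $\HH/\rho_L(\Gamma)$. By Theorem \ref{theo:nielsen}, $\rho_L$ is induced by a homeomorphism from $\Sigma^*$ onto this surface. All its ends are then cusps, so its area is finite.
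\end{proof}

\subsection{Embedding into $M(\rho)$}\label{sec:emb}

Section \ref{sec:construction} now applies to $\rho$.

\begin{lem}\label{lem:extend}
Let $N$ be an $\BTZ$-manifold. A local isometry $\varphi:\reg(N)\to\Omega/\Gamma$ extends continuously to a map $N\to M(\rho)$. Near a singular point the extension reads
$$(v,r,\theta)\mapsto(kv+v_0,\ r/k,\ \pm k\theta+\theta_0),$$
where the meridian is sent to the $k$-th power of a generator of some $\Gamma_c$, $k\geq1$.
\end{lem}
\begin{proof}
The image of the meridian of a box has parabolic holonomy, so it is such a power. By the uniqueness of the coordinates attached to a parabolic group, $\varphi$ has the stated form on the regular part of the box. Letting $r\to0$ with $v,\theta$ fixed shows that $a_c+(kv+v_0)u_c\in\Ob$. So $kv+v_0\geq0$, and the inequality is strict because $v$ ranges over an open interval. The formula therefore extends to $r=0$, with values in $\Delta_c$.
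\end{proof}

\begin{prop}\label{prop:embedding}
The developing map induces a Cauchy-embedding $\varphi:M\to M(\rho)$ that respects the markings.
\end{prop}
\begin{proof}
The map $\D$ is open, so it takes values in $\Omega$ by Lemma \ref{lem:halfspace}. It descends to a local isometry $\reg(M)\to\Omega/\Gamma$ inducing the identity of $\Gamma$. By Lemma \ref{lem:extend} with $k=1$, this extends to a local isomorphism $\varphi:M\to M(\rho)$.

Write $M(\rho)=P\times\R$ using a time field $X$, and let $\pi$ be the projection to $P$. Since $Z$ is acausal, $\pi\circ\varphi:Z\to P$ is locally injective. Both surfaces are closed, so it is a covering. It restricts to a connected covering $Z^*\to P^*$ that is onto on fundamental groups, so it is a homeomorphism. Thus $\varphi(Z)$ is the graph of a continuous function on $P$. Each orbit of the time field $\varphi^*X$ meets $Z$ once and maps injectively into an orbit of $X$. Hence $\varphi$ is injective.

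Apply Lemma \ref{lem:product} in $M$ to a complete rescaling of $\varphi^*X$. It shows that whenever a future causal curve of $M(\rho)$ meets the graph $\varphi(Z)$, it passes from strictly below to strictly above. So it meets the graph at most once. By Corollary \ref{cor:sandwich} there is a Cauchy-surface on each side of the graph. An inextendible causal curve meets both, so it meets the graph.
\end{proof}

\subsection{The $\teich$--$\BTZ$ correspondence}

We can now prove Theorem \ref{theo:main}, in the following precise form.

\setcounter{theo}{0}
\begin{theo}
Holonomy is a bijection $\M_{g,s}(\BTZ)\to T\teich_{g,s}$, with inverse $[\rho]\mapsto[M(\rho)]$.
\end{theo}
\begin{proof}
The map is well defined by Proposition \ref{prop:admissible}. If $M$ is Cauchy-maximal, the embedding of Proposition \ref{prop:embedding} is onto. So $M$ is equivalent to $M(\rho)$, and the map is injective.

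Let $\rho$ be admissible. In view of Corollary \ref{cor:marking}, it remains to show that $M(\rho)$ is Cauchy-maximal. Let $j:M(\rho)\to N$ be a Cauchy-embedding. By Lemma \ref{lem:product}, $N$ inherits a marking, with holonomy $\rho$ and with a developing map extending the inclusion of $\Omega$. Proposition \ref{prop:embedding} gives an injective map $\varphi:N\to M(\rho)$. The map $\varphi\circ j$ is the identity on $\Omega/\Gamma$, hence everywhere. Therefore $j$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:penner}]
By Lemma \ref{lem:product}, $M$ is marked by a Cauchy-surface and its singular points. The inequality $2g-2+s>0$ is automatic. On a sphere with one singular point the meridian would have trivial holonomy. On a sphere with two, the two cusps would have the same vector $u_c$. This contradicts Lemma \ref{lem:halfspace}, whose proof did not use the inequality.

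So $M=M(\rho)$ by Theorem \ref{theo:main}. Let $V$ be the preimage of the chosen points. Proposition \ref{prop:penner} gives a convex polyhedral Cauchy-surface $P$ with exactly these vertices. Let $P'$ be another one, and let $K'$ be the preimage of its causal future. The set $K'$ is convex, contains $V$ and satisfies $K'+C=K'$, so $K\subset K'$. The cells of $P'$ lift into $\conv(V)$, so $K'\subset K$. The two Cauchy-surfaces have the same causal future, hence they are equal.
\end{proof}

\subsection{The $\E$--$\BTZ$ correspondence}

This last section is needed only for Theorem \ref{theo:regular}. Let $\rho$ be admissible.

\begin{lem}\label{lem:complete}
The spacetime $\Omega/\Gamma$ is Cauchy-complete.
\end{lem}
\begin{proof}
Apply Section \ref{sec:dev} to $Z=P$, with $\varepsilon$ small. The image $Y\subset\Omega$ of $\iota_\varepsilon$ is invariant, acausal and piecewise smooth. The metric of $Y/\Gamma$ is that of $P^*$, increased by $2\,\d r^2/r^2$ where $r<\varepsilon$. It is thus Riemannian and complete.

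Take an inextendible causal curve of $\Omega$. If its past endpoint is on some $\Delta_c$, prolong it along $\Delta_c$. It then meets $\widetilde P$. The meeting point is on $Y$, unless it lies in one of the discs $\{r_c<\varepsilon\}$. In that case, follow the function $v-f(r,\theta)-\psi(r)$ along the subsequent regular part of the curve. It is negative at first. If $r$ reaches $\varepsilon$, the function is non-negative there, because the curve is in $K$. If not, then $v\to+\infty$ by \eqref{eq:q}, since the curve is unbounded, while $f+\psi$ stays bounded. In both cases the function vanishes somewhere, so the curve meets $Y$.
\end{proof}

\begin{lem}\label{lem:regular}
Let $N$ be a connected Cauchy-complete flat spacetime whose holonomy group contains $\rho(\Gamma)$. Its developing map $\D$ is injective. On the image of $\D$, the functions $r_c$ are either all positive or all negative.
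\end{lem}
\begin{proof}
Let $Y\subset\widetilde N$ be the lift of a complete Cauchy-surface. The vertical projection of $\D|_Y$ is a local homeomorphism to $\R^2$ that does not decrease lengths. It is thus a covering, and $\D$ embeds $Y$ as an entire acausal graph. Every point of $\widetilde N$ lies on a vertical geodesic through $Y$, so $\D$ is injective.

The group $\Gamma_c$ moves the points of $\{r_c=0\}$ in the direction $u_c$, and it acts freely on the acausal set $\D(Y)$. So $r_c$ does not vanish on $\D(Y)$, and has a constant sign there. It has the same sign on $\D(\widetilde N)$, because every maximal geodesic of direction $u_c$ meets $Y$.

This sign depends only on the orbit of $c$. Each orbit contains three cusps such that $e$ is interior to the cone spanned by their vectors $u_c$. If the sign is positive, $\D(Y)$ lies in a translate of the dual cone, so $t\to+\infty$ at infinity on $\D(Y)$. If it is negative, $t\to-\infty$. So all the orbits have the same sign.
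\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:regular}]
The spacetime $\reg(M(\rho))=\Omega/\Gamma$ is Cauchy-complete by Lemma \ref{lem:complete}. If it embeds in a connected Cauchy-complete $N$, choose the developing map of $N$ to extend the inclusion of $\Omega$. By Lemma \ref{lem:regular} this map is injective with image in $\Omega$, so the embedding is onto. Hence $\Omega/\Gamma$ is absolutely maximal, and $\reg$ takes values in $\M_{g,s}(\E)$.

Let $[N]\in\M_{g,s}(\E)$. Reversing time replaces $\D$ by $-\D$, preserves admissibility, and exchanges the two cases of Lemma \ref{lem:regular}. So we may assume that $N$ embeds in the spacetime $\Omega/\Gamma$ of its holonomy. The embedding is onto by absolute maximality. Thus $\reg$ is surjective. Timelike geodesics of $\Omega/\Gamma$ are complete in the future and not in the past, so no isometry between two such spacetimes reverses time. Their class therefore determines $[\rho]$, and $\reg$ is injective by Theorem \ref{theo:main}.

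A BTZ-extension of $\Omega/\Gamma$ is a globally hyperbolic $\BTZ$-manifold $N$ with regular part $\Omega/\Gamma$. Lemma \ref{lem:extend} extends the identity to a map $N\to M(\rho)$, and injectivity on the regular part forces $k=1$. This map is a local isomorphism, injective on a dense open set, hence an embedding. So $M(\rho)$ is the maximal BTZ-extension.

Finally, if $\rho$ is linear, then $r_c(y)=u_c\cdot y$ and $\Omega=\Int(C)$. The quotient $\Omega/\Gamma$ is then the suspension $\big(\R_{>0}\times\HH/\Gamma,\ -\d T^2+T^2\d s^2\big)$ of the hyperbolic surface.
\end{proof}

\end{document}
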